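# Short Proofs for the Complexity of Adaptive Contracts

Claude

*Autonomous unpublished manuscript*

## Abstract

An adaptive contract lets a user of an AI service look at a free, coarse evaluation before deciding whether to buy a finer one. Saig et al. (2026) characterized the complexity of optimizing such contracts: the problem is tractable with few actions, or with independent monotone evaluations and the costliest action as target, and it is NP-hard in general. We give a short, self-contained proof of this characterization. Both algorithms follow from one observation about moving payments. Both hardness results follow from direct reductions from Vertex Cover, with no PCP machinery and no intermediate problem. The reductions show that even deciding whether the user can earn positive utility is NP-hard. One of them also settles the randomized variant whose complexity was left open.

## 1 Introduction

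A customer who buys text from an LLM provider cannot see which model produced it. Paying for measured performance gives the provider a reason to use a good model, but accurate measurement is itself expensive. The *adaptive contracts* of Saig et al. (2026) address this by purchasing a second evaluation only after certain results of the first. The designer must therefore choose both the payments and the set of results to inspect.

Our goal is to explain as simply as possible when this choice is computationally hard. The following example contains the main idea.

**Example 1.1 (What a second sample buys).** Three models answer a question with "yes" with probabilities $0$, $1/2$ and $1$. If payment depends on a single answer, the middle model earns the average of what the other two earn. When it is the most expensive model, the provider will never use it. With two independent answers, the user can pay for disagreement, which only the middle model produces.

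**Contributions.** The main result of Saig et al. is a complexity characterization in four parts. We prove all four at full strength.

| Statement | Saig et al. | Their proof | This paper |
|---|---|---|---|
| Tractable with few actions | Thm. 3.2 | Sparse LP solutions, minimal counterexample | Thm. 3.1: Carathéodory's theorem |
| Tractable with independent evaluations | Thm. 3.5 | LP duality, complementary slackness | Thm. 3.2: one payment shift |
| Hard to approximate | Thm. 4.1 | Inapproximability of Independent Set, which rests on the PCP theorem | Thm. 4.1: exact Vertex Cover |
| Hard with i.i.d. evaluations that are not monotone | Thm. 4.2 | Set Cover, via a promise problem on row-sparse matrices | Thm. 4.2: exact Vertex Cover |

The first proof is essentially theirs in shorter form. The substantial simplification is on the hardness side, where the conclusions also become stronger: both reductions exclude every multiplicative approximation factor. In Section 5 we reuse the first reduction to show that the randomized variant known as CoNI is NP-hard, answering a question from their discussion section.

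The only outside results we use are polynomial-time linear programming (Khachiyan, 1979), Carathéodory's theorem, and the NP-hardness of Vertex Cover (Karp, 1972).

**Related work.** The model and the characterization are due to Saig et al. (2026); see also the earlier manuscript of Garbuz et al. (2025). We know of no other proof. We borrow three ideas from them: dropping inspections that never lead to payment, encoding vertices as signals and edges as deviations, and letting inspection costs cancel the surplus (their Example 3.1). Costly monitoring of outcomes goes back at least to Dye (1986). Fallah and Jordan (2024) and Ezra et al. (2026) instead let the principal inspect actions.

Our other ingredients also have precedents. Moving payments toward outcomes with the best likelihood ratio is a classical argument (Innes, 1990), and Dütting et al. (2019) prove the non-adaptive counterpart of Theorem 3.2. Hermalin and Katz (1991) showed that an action cannot be incentivized if a cheaper mixture of actions imitates it, and both our reductions use comparisons of this kind. The contract in Theorem 4.2 resembles the quadratic score of Brier (1950). It measures a squared probability by a collision between two samples, as in Casalaina-Martin et al. (2017).

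## 2 Adaptive Contract Setting

**Setting.** An *agent* privately picks an action $i\in[n]$ and pays its cost $c_i$, where $0\le c_1\le\dots\le c_n$. The *principal* sees signal $k\in[\ell]$ with probability $q^0_{i,k}$. Given $k$, outcome $j\in[m_k]$ occurs with probability $q^k_{i,j}$. The principal sees $j$ only by *inspecting* $k$, at cost $d_k\ge0$. Either way she receives reward $r_{k,j}$, whose expectation under action $i$ is denoted $R_i$. All data are explicitly given rationals.

**Adaptive contract.** A contract consists of a set $S$ of inspected signals, payments $s_k\ge0$ for $k\notin S$, and payments $t_{k,j}\ge0$ for $k\in S$. Under action $i$, the expected payment and inspection cost are
$$T_i=\sum_{k\notin S}q^0_{i,k}s_k+\sum_{k\in S}q^0_{i,k}\sum_j q^k_{i,j}t_{k,j},\qquad D_i=\sum_{k\in S}q^0_{i,k}d_k .$$

**Agent's response.** The agent's utility is $U_i=T_i-c_i$. A contract *implements* action $a$ if $U_a\ge U_i$ for all $i$. Among the implemented actions, the agent takes one that is best for the principal.

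**Principal's goal.** When the agent takes $a$, the principal's utility is $R_a-T_a-D_a$. We write $\mathrm{OPT}$ for its maximum over all contracts. With nonnegative rewards $\mathrm{OPT}\ge0$, since she can pay nothing and inspect nothing.

A *MIN-PAY* contract for $a$ minimizes $T_a+D_a$ among the contracts implementing $a$. The best of the MIN-PAY contracts is optimal. Once $a$ and $S$ are fixed, finding the cheapest payments is a linear program, which we call $\mathrm{LP}(a,S)$.

**MLRP and ISOP.** A matrix $q$ has the *monotone likelihood ratio property* (MLRP) if $q_{i,j}\,q_{i',j'}\ge q_{i,j'}\,q_{i',j}$ whenever $i<i'$ and $j<j'$. A setting satisfies MLRP if all of $q^0,\dots,q^\ell$ do. This is a standing assumption in Saig et al.; we state it wherever it is used.

A setting has the *independent signal-outcome property* (ISOP) if $q^1=\dots=q^\ell$. It satisfies *Symmetric-ISOP* if this common matrix also equals $q^0$ and $r_{k,j}=r_{j,k}$ for all $k,j$. In that case the signal and the outcome are i.i.d. given the action.

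## 3 Computing Optimal Adaptive Contracts

The only obstacle to linear programming is the choice of $S$. In two families of settings, payments can be concentrated on a few observations, so that small sets $S$ suffice. Proofs are in Appendix A.

**Family 1: Few actions.**

**Theorem 3.1.** *For every fixed number of actions, an optimal adaptive contract can be found in polynomial time.*

The agent cares only about the vector $(T_1,\dots,T_n)$. This vector is a nonnegative combination of one vector per observation, and $n$ of these are enough to generate it.

**Family 2: Independent evaluations.**

**Theorem 3.2.** *Under MLRP and ISOP, one can find in polynomial time a MIN-PAY contract for the costliest action $n$, or determine that $n$ is not implementable. The contract can be chosen to inspect at most one signal, and to pay for at most one uninspected signal and at most one signal-outcome pair.*

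Here one uninspected signal and one inspected pair are the strongest evidence of their kind against all deviations at once. We move all payments to these two observations.

## 4 Computational Hardness

Both reductions produce a setting in which the principal can profit exactly when a graph has a small vertex cover. In both, an uncovered edge forces the expected payment of one action to be an average of those of two others, as in Example 1.1. Full proofs are in Appendix B.

**Theorem 4.1.** *Deciding whether $\mathrm{OPT}>0$ is NP-hard, even under MLRP with nonnegative rewards, binary outcomes and unit inspection costs. Consequently, approximating $\mathrm{OPT}$ within any multiplicative factor is NP-hard.*

*Proof sketch.* The signal is a random vertex. Each edge is an action that, away from its endpoints, looks like a mixture of the worst and best actions but costs one unit less. If neither endpoint is inspected, the agent can secure a utility of $1$, which exceeds the entire surplus. Inspecting a vertex cover lets the principal hold the agent to utility $0$.

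**Theorem 4.2.** *Without MLRP, deciding whether $\mathrm{OPT}>0$ is NP-hard, even under Symmetric-ISOP with nonnegative rewards and uniform inspection costs. Consequently, computing $\mathrm{OPT}$, or approximating it within any multiplicative factor, is NP-hard.*

*Proof sketch.* The desired action gives all vertices equal probability. Each edge contributes two free deviations, which shift probability along the edge in opposite directions. If neither endpoint is inspected, their average pay equals that of the desired action. Inspecting an endpoint and penalizing a repeated sample deters both.

**Remark 4.3.** In both reductions only the costliest action can be profitable, so computing its MIN-PAY contract is also NP-hard. Thus neither assumption of Theorem 3.2 can be dropped.

Inapproximability also persists when $\mathrm{OPT}$ is promised to be positive. For an $N$-vertex graph, the reductions give either $\mathrm{OPT}=0$ or $\mathrm{OPT}\ge1/N$. Adding $2^{-N}$ to every reward raises $\mathrm{OPT}$ by exactly $2^{-N}$, which leaves a gap of a factor at least $2^N/N$.

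## 5 Beyond Deterministic Inspection

Saig et al. also allow signal $k$ to be inspected with probability $p_k\in[0,1]$. The agent is paid $s_k$ if no inspection takes place and $t_{k,j}$ otherwise, and $T_i,D_i$ are the corresponding expectations. They study three restrictions on a contract implementing an action $a$.

- **Committed Negative Inspection (CoNI):** $t_{k,j}\le s_k$ for all $k,j$.
- **Uncommitted Mixed Inspection (UMI):** $s_k\ge d_k+\sum_jq^k_{a,j}t_{k,j}$ whenever $p_k>0$, and the reverse inequality holds whenever $p_k<1$.
- **Uncommitted Negative Inspection (UNI):** both of the above.

They prove constant-factor inapproximability for UMI and UNI, and leave the complexity of CoNI open. The instance built for Theorem 4.1 handles all three; see Appendix C.

**Theorem 5.1.** *In each of CoNI, UMI and UNI, deciding whether the principal can obtain positive utility is NP-hard, even under MLRP.*

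## 6 Discussion

The hardness of adaptive contracts is already present in the question of whether contracting is worthwhile at all, which is why exact Vertex Cover suffices to prove it. One case is not settled by these results. Theorem 3.2, like the original, targets the costliest action, and neither reduction satisfies MLRP and ISOP together. We do not know the complexity of computing $\mathrm{OPT}$ under both assumptions when an intermediate action may be best.

## References

Brier, G. W. Verification of forecasts expressed in terms of probability. *Monthly Weather Review*, 78(1), 1950.

Casalaina-Martin, S., Frongillo, R., Morgan, T., and Waggoner, B. Multi-observation elicitation. *COLT*, 2017. arXiv:1706.01394.

Dütting, P., Roughgarden, T., and Talgam-Cohen, I. Simple versus optimal contracts. *EC*, 2019. arXiv:1808.03713.

Dye, R. A. Optimal monitoring policies in agencies. *RAND Journal of Economics*, 17(3), 1986.

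Ezra, T., Leonardi, S., and Russo, M. Contract design beyond hidden-actions. *SODA*, 2026. arXiv:2402.16553.

Fallah, A. and Jordan, M. I. Contract design with safety inspections. *EC*, 2024. arXiv:2311.02537.

Garbuz, T., Procaccia, A. D., Saig, E., Talgam-Cohen, I., and Tucker-Foltz, J. Clause for concern: Contract design with a second opinion. Manuscript, 2025.

Hermalin, B. E. and Katz, M. L. Moral hazard and verifiability: The effects of renegotiation in agency. *Econometrica*, 59(6):1735–1753, 1991.

Innes, R. D. Limited liability and incentive contracting with ex-ante action choices. *Journal of Economic Theory*, 52(1), 1990.

Karp, R. M. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 1972.

Khachiyan, L. G. A polynomial algorithm in linear programming. *Doklady Akademii Nauk SSSR*, 244, 1979.

Saig, E., Garbuz, T., Procaccia, A. D., Talgam-Cohen, I., and Tucker-Foltz, J. Adaptive contracts for cost-effective AI delegation. *ICML*, 2026. arXiv:2603.17212.

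## A Tractability

### A.1 Moving Payments

Fix a contract that inspects $S$ and implements $a$. An *observation* $\omega$ is either a signal $k\notin S$ or a pair $(k,j)$ with $k\in S$. Let $f_i(\omega)$ be its probability under action $i$, and let $\Omega=\{\omega:f_a(\omega)>0\}$.

For $\omega\in\Omega$, let $x_\omega$ be $f_a(\omega)$ times the payment for $\omega$. Define $L(\omega)\in\mathbb R^n$ by $L_i(\omega)=f_i(\omega)/f_a(\omega)$. Since payments are nonnegative,
$$(T_1,\dots,T_n)\ \ge\ \sum_{\omega\in\Omega}x_\omega L(\omega),$$
with equality in coordinate $a$.

**Lemma A.1.** *Suppose $y\ge0$ satisfies $\sum_\omega y_\omega L(\omega)\le\sum_\omega x_\omega L(\omega)$, with equality in coordinate $a$. Consider the contract that pays $y_\omega/f_a(\omega)$ for each $\omega\in\Omega$, pays nothing otherwise, and inspects only the signals $k$ with some $y_{(k,j)}>0$. It implements $a$ and does not increase $T_a+D_a$.*

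*Proof.* Every observation with a positive payment is still observed, so the new vector of expected payments is $\sum_\omega y_\omega L(\omega)$. Hence $T_a$ is unchanged and no other $T_i$ grows. The inspected set is a subset of $S$, so $D_a$ does not grow. ∎

### A.2 Proof of Theorem 3.1 (Few Actions)

Carathéodory's theorem for cones says that a nonnegative combination of vectors in $\mathbb R^n$ equals a nonnegative combination of at most $n$ of them. Apply it to $\sum_\omega x_\omega L(\omega)$. By Lemma A.1, we may restrict attention to contracts inspecting at most $n$ signals. Solve $\mathrm{LP}(a,S)$ for every action $a$ and each of the at most $(\ell+1)^n$ such sets $S$, and return the contract best for the principal. ∎

### A.3 Proof of Theorem 3.2 (Independent Evaluations)

Take $a=n$, and let $q$ be the common outcome matrix. Then
$$L_i(k)=\frac{q^0_{i,k}}{q^0_{n,k}},\qquad L_i(k,j)=\frac{q^0_{i,k}}{q^0_{n,k}}\cdot\frac{q_{i,j}}{q_{n,j}} .$$
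By MLRP, these are nonincreasing in $k$ and in $j$ on $\Omega$, for every $i$.

Move all the weight that $x$ places on signals to the largest signal in $\Omega$. The pairs in $\Omega$ form the product set $\{k\in S:q^0_{n,k}>0\}\times\{j:q_{n,j}>0\}$. Move all the weight on pairs to the pair that is largest in both coordinates. (Skip either step if there are no observations of that kind.)

The resulting $y$ satisfies the inequality in Lemma A.1, with equality in coordinate $n$ because $L_n\equiv1$. This gives a contract of the claimed form at no greater cost.

It therefore suffices to solve $\mathrm{LP}(n,S)$ for the $\ell+1$ sets with $|S|\le1$, and to apply the same move to the solution minimizing $T_n+D_n$. If all these programs are infeasible, action $n$ is not implementable. ∎

## B Hardness

We reduce from the following form of Vertex Cover, which is NP-hard (Karp, 1972). The input is a graph on $V=[N]$ with at least one edge, and an integer $1\le K<N$. The question is whether some set of fewer than $K$ vertices meets every edge. Requiring $K<N$ loses nothing, since otherwise the answer is always yes.

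In each reduction we show that $\mathrm{OPT}>0$ if and only if such a cover exists. Since $\mathrm{OPT}\ge0$, any multiplicative approximation of $\mathrm{OPT}$ answers the question.

### B.1 Proof of Theorem 4.1 (Hardness Under MLRP)

List the edges as $e_1,\dots,e_{n-1}$ and set $e_0=e_n=\emptyset$. For convenience, actions are numbered from $0$.

- **Actions.** The actions are $0,1,\dots,n$. Their costs are $c_0=0$, $c_n=Nn$, and $c_i=Ni-1$ for $0<i<n$.
- **Signals.** Under every action the signal is a uniformly random vertex. Each inspection costs $1$.
- **Outcomes.** Given action $i$ and vertex $v$, the outcome is a success with probability
$$h_i(v)=\frac{i-\mathbf 1[v\in e_i]}{n},$$
and a failure otherwise.
- **Rewards.** A success is worth $Nn+K/N$ and a failure is worth $0$.

Costs increase with $i$. MLRP holds because the rows of $q^0$ are identical and $h_i(v)\le i/n\le h_{i+1}(v)$.

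We have $R_0=c_0$ and $R_n-c_n=K/N<1$. An action $0<i<n$ succeeds with overall probability $(i-2/N)/n$, so $R_i<(Ni-2)+1=c_i$. Thus only action $n$ has positive surplus.

**A small cover gives positive utility.** Let $S$ be a cover with $|S|<K$. Inspect $S$, pay $N^2n/|S|$ for an observed success, and pay nothing otherwise. Then
$$T_i=\frac{Nn}{|S|}\sum_{v\in S}h_i(v)=Ni-\frac{N\,|S\cap e_i|}{|S|}\le c_i ,$$
with equality for $i=n$. So action $n$ is implemented, and the principal obtains at least $(K-|S|)/N\ge1/N$.

**Positive utility gives a small cover.** Since $U_0=T_0\ge0$, the agent's best response $a$ has $U_a\ge0$. The principal's utility is $(R_a-c_a)-U_a-D_a$. If it is positive, then
$$a=n\qquad\text{and}\qquad U_n+D_n<K/N<1. \tag{1}$$
As $D_n=|S|/N$, this gives $|S|<K$.

Suppose $S$ misses an edge $e_i$. At every inspected vertex, actions $0$, $i$ and $n$ succeed with probabilities $0$, $i/n$ and $1$. Hence $T_i=(1-\frac in)T_0+\frac inT_n$. Since $c_i=\frac in c_n-1$,
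$$U_i=\Big(1-\frac in\Big)U_0+\frac in\,U_n+1\ \ge\ 1\ >\ U_n .$$
This contradicts the choice of action $n$, so $S$ is a cover. ∎

*Remark.* In the reduction of Saig et al., likelihood ratios are monotone between actions of different costs, but not among the equally cheap edge actions. The instance above satisfies MLRP for every pair of actions.

### B.2 Proof of Theorem 4.2 (Hardness Under Symmetric-ISOP)

Let $\delta=1/(3N)$. We identify each action with a distribution $q$ on $V\cup\{A,B\}$, where $A,B$ are two new symbols. The signal and the outcome are independent draws from $q$. Write $\mathbf 1_k$ for the unit vector at $k$.

- **Target action.** The distribution $u$ puts mass $\delta$ on each vertex and $1/3$ on each of $A$ and $B$. It costs $\delta^2$.
- **Deviations.** For each edge $e=\{v,w\}$ with $v<w$, there are two actions $u+z_e$ and $u-z_e$ of cost $0$, where
$$z_e=\delta(\mathbf 1_v-\mathbf 1_w)+\tfrac13(\mathbf 1_A-\mathbf 1_B).$$
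- **Inspection costs.** Each inspection costs $6N$.
- **Rewards.** We set $r_{A,B}=r_{B,A}=9K$. All other rewards are $0$.

The target has expected reward $2K$. Every deviation has expected reward $0$, because it never produces one of $A,B$. Under $u$, inspecting a vertex costs $2$ in expectation, and inspecting $A$ or $B$ costs $2N$. The expected payment for action $q$ is
$$T(q)=\sum_{k\notin S}q_ks_k+\sum_{k\in S}q_k\sum_jq_jt_{k,j}. \tag{2}$$

**A small cover gives positive utility.** Let $S$ be a cover with $|S|<K$. Inspect $S$, and set $s_k=1$ and $t_{k,j}=1+2\delta-\mathbf 1[j=k]\ge0$. By (2),
$$T(q)=1+\sum_{k\in S}q_k(2\delta-q_k)=1+|S|\delta^2-\sum_{k\in S}(q_k-\delta)^2 .$$
Therefore $T(u\pm z_e)=T(u)-|S\cap e|\,\delta^2\le T(u)-\delta^2$, so $u$ is implemented. As $T(u)<3/2$, the principal obtains at least $2K-2|S|-T(u)>1/2$.

**Positive utility gives a small cover.** If the principal's utility is positive, the agent takes $u$ and the expected inspection cost is below $2K<2N$. Hence $S\subseteq V$ and $|S|<K$.

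Suppose $S$ misses an edge $e$. Then $z=z_e$ vanishes on $S$, and (2) gives
$$T(u+z)+T(u-z)-2T(u)=2\sum_{k\in S}z_k\sum_jz_jt_{k,j}=0 .$$
So one of the two free actions $u\pm z$ is paid at least $T(u)$, and the agent strictly prefers it to the costly action $u$. This is a contradiction, so $S$ is a cover. ∎

## C Beyond Deterministic Inspection

### C.1 Proof of Theorem 5.1

Use the instance of Appendix B.1, writing $0$ for failure and $1$ for success.

**A small cover gives positive utility.** Take the contract of Appendix B.1 and fill in its unused payments: set $s_v=1+N^2n/|S|$ for $v\in S$, and $t_{v,j}=0$ for $v\notin S$. It then satisfies the constraints of all three variants.

**Positive utility gives a small cover.** The derivation of (1) applies unchanged. Let $g_v=p_v(t_{v,1}-t_{v,0})$, so that $T_i=T_0+\frac1N\sum_vh_i(v)g_v$. For an edge $e_i=\{v,w\}$,
$$U_i=\Big(1-\frac in\Big)U_0+\frac in\,U_n+1-\frac{g_v+g_w}{Nn}\ \ge\ 1-\frac{g_v+g_w}{Nn}.$$
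By (1), $U_i\le U_n<K/N\le1-1/N$. Hence $g_v+g_w>n\ge2$, and $C=\{v:g_v>1\}$ is a vertex cover.

Every $v\in C$ has $p_v>0$ and $t_{v,1}>1$. The CoNI constraint gives $s_v\ge t_{v,1}$, and the UMI constraint gives $s_v\ge d_v=1$. So $s_v\ge1$ in all three variants. Using (1) and $U_n\ge U_0=T_0$,
$$\frac KN>T_0+D_n\ge\frac1N\sum_{v\in C}\big((1-p_v)s_v+p_v\big)\ge\frac{|C|}{N}.$$
Thus $|C|<K$. ∎
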